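\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Exp}{\mathbf E}
\newcommand{\rt}{\rtimes}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cF}{\mathcal F}
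\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{Complete Asymptotics for Generator Ranks\\ in the Sawin--Wood Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the random profinite $\Gamma$-group of Sawin and Wood.
Shusterman and Zimmerman found the leading term of the probability that
$X$ needs at least $r$ $\Gamma$-orbits of generators. We expand this
probability to all orders: for every $K$, it is an explicit finite sum
of products of $q$-series, up to an error $O(e^{-Kr^2})$. We do so with
$\Gamma$ replaced by any subgroup, which includes the ordinary generator
rank $d(X)$, and also for the quotients of $X$ that model non-Galois
fields. For the ordinary rank the leading constant is a periodic theta
series. The tail always has the same order of magnitude as that of the
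abelianization, but the two need not be asymptotic, and nonabelian
quotients can dominate the point masses. The same proof gives the
complete expansion in the Liu--Wood model, whose existence was predicted
by Pagano and Shusterman.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and basic notation}

Sawin and Wood \cite{SW} constructed a random profinite group $X$ to
model the Galois group of the maximal unramified prime-to-$|\Gamma|$
extension of a random $\Gamma$-extension of a global field. Shafarevich
asked whether unramified Galois groups of number fields are finitely
generated. In the model one can ask, more precisely, how rarely many
generators are needed.

Pagano and Shusterman \cite{PS} brought crown theory to this subject and
proved almost-sure finite generation for a wide class of models. In the
model of Liu and Wood \cite{LW}, they computed the probability that the
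rank equals $r$ up to an error $3^{-r^2+O(r)}$ \cite[Theorem~1.5]{PS},
and they predicted that this is the start of a full asymptotic expansion
indexed by monolithic groups. In the Sawin--Wood model, Shusterman and
Zimmerman \cite[Theorem~1.1]{SZ} proved that
\begin{equation}\label{eq:SZ}
 \Prob(d_\Gamma(X)\ge r)=Ce^{-\kappa r^2-\zeta r}\bigl(1+O(e^{-\eps r})\bigr)
\end{equation}
with explicit $C,\kappa,\zeta$, where $d_\Gamma$ counts $\Gamma$-orbits
of generators. Shafarevich's question concerns the ordinary rank $d(X)$.
For this rank, \eqref{eq:SZ} determines the quadratic exponent only up
to a factor $|\Gamma|^2$.

We prove the full expansion in both models. We also extend
\eqref{eq:SZ} to every subgroup of $\Gamma$, and in particular to $d(X)$.

\medskip
Fix a finite group $\Gamma\ne1$, an integer $n\ge1$ prime to $|\Gamma|$,
and a nonempty finite multiset $U$ of conjugacy classes of $\Gamma$, with
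representatives $\gamma_E\in E$. We make the assumption under which the
measure $\nu_{\Gamma,n,U}$ is defined in \cite[Theorem~1.8]{SW}: for each
prime $p\mid n$, every nonzero $\F_p[\Gamma]$-module has a nonzero vector
fixed by some $\gamma_E$. Let $X$ be the $\Gamma$-group underlying a
sample from this measure. It is a small pro-$|\Gamma|'$ group, and its
coinvariant quotient $X_\Gamma$ is almost surely trivial.

For $\Delta\le\Gamma$ and a $\Gamma$-group $H$, we abbreviate
$H\rt\Delta$ to $H\Delta$. A finite $\Gamma$-group $H$ is
\emph{admissible} if $(|H|,|\Gamma|)=1$ and $H_\Gamma=1$. By
\cite[Proposition~2.1]{SZ}, for admissible $H$,
\begin{equation}\label{eq:moments}
 M(H):=\Exp|\Sur_\Gamma(X,H)|=\frac{|H^2(H\Gamma,\Z/n)|}{w(H)},
 \qquad w(H)=\frac{\prod_{E\in U}|H^{\gamma_E}|}{|H^\Gamma|}.
\end{equation}

Fix a subgroup $\Delta\le\Gamma$. Let $Y$ be either $X$ or, when
$\Delta\ne\Gamma$, the coinvariant quotient $X_\Delta$. We study the least
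number $d_\Delta(Y)$ of elements whose $\Delta$-orbits generate $Y$
topologically. Thus $d_1(X)=d(X)$ and $d_\Delta(X_\Delta)=d(X_\Delta)$.
The group $X_\Delta$ models the Galois group of the maximal unramified
prime-to-$|\Gamma|$ extension of the fixed field of $\Delta$, which need
not be Galois over the base.

Modules are finite and continuous. Unless stated otherwise, they are
vector spaces over $\F_p$ for a prime $p\nmid|\Gamma|$, and dimensions
and duals are taken over $\F_p$. Put $a_p=\frac12$ if $p\mid n$ and
$a_p=1$ otherwise. Put $\eta_q(k)=\prod_{j=1}^k(1-q^{-j})$ for
$0\le k\le\infty$, with the convention $1/\eta_q(k)=0$ for $k<0$.
Asymptotic statements refer to $r\to\infty$, and $\eps$ denotes a
positive constant independent of $r$.

Let $P$ be admissible and let $A$ be an irreducible $P\Delta$-module.
Write $I_A$ for the quotient of $\Ind_{P\Delta}^{P\Gamma}A$ by its
invariants. We call $A$ a \emph{test module} if $I_A\ne0$ and, in the
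case $Y=X_\Delta$, if also $\Delta$ acts trivially on $A$. For a test
module set
\begin{equation}\label{eq:kappa}
 \kappa_A=\frac{(\log|A|)^2}
 {\log|\End_{P\Gamma}(I_A)|+\mathbf 1_{p\mid n}\log|\Hom_{P\Gamma}(I_A,I_A^\vee)|}.
\end{equation}
A \emph{packet} of $P$ is an orbit of isomorphism classes of irreducible
$\F_p[P]$-modules under $\Gamma$ if $p\nmid n$, and under $\Gamma$ and
duality if $p\mid n$. By Clifford theory, each test module lies over one
packet, and finitely many lie over each packet. We discard packets with
no test module. A set of packets is \emph{faithful} if $P$ acts
faithfully on the sum of all their members.

For a packet $\beta$, let $\kappa_\beta$ be the least $\kappa_A$ of a
test module over $\beta$. We attach to $\beta$ an explicit $q$-series
$\pi_{P,\beta}(r)$, defined in \eqref{eq:pi} as a sum of the masses
listed in Proposition~\ref{prop:law}. It satisfies
$\pi_{P,\beta}(r)=e^{-\kappa_\beta r^2+O(r)}$.

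\begin{theorem}\label{thm:expansion}
For every $K>0$,
\begin{equation}\label{eq:expansion}
 \Prob(d_\Delta(Y)\ge r)=\sum_P\frac{M(P)}{|\Aut_\Gamma P|}
 \sum_{\cF}(-1)^{|\cF|-1}\prod_{\beta\in\cF}\pi_{P,\beta}(r)
 +O_K\bigl(e^{-Kr^2}\bigr).
\end{equation}
Here $P$ runs over the isomorphism classes of admissible groups, and
$\cF$ runs over the nonempty faithful sets of packets of $P$ with
$\sum_{\beta\in\cF}\kappa_\beta\le K$. The sum has finitely many terms.
\end{theorem}

The leading term of this expansion gives the following generalization
of \eqref{eq:SZ}.

\begin{theorem}\label{thm:tail}
Let $\kappa_\Delta$ be the minimum of \eqref{eq:kappa} over the
irreducible $\Delta$-modules $A$ with $I_A\ne0$, taking $P=1$. There are
periodic functions $C_\Delta(r)>0$ and $\zeta_\Delta(r)$ such that
\[
 \Prob(d_\Delta(X)\ge r)
 =C_\Delta(r)e^{-\kappa_\Delta r^2-\zeta_\Delta(r)r}\bigl(1+O(e^{-\eps r})\bigr).
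\]
The ratio $\Prob(d_\Delta(X)\ge r)/\Prob(d_\Delta(X^\ab)\ge r)$ is
bounded. It equals $1+O(e^{-\eps r^2})$, except possibly when
$[\Gamma:\Delta]=2$ and $n$ has a prime factor $p\ge5$.
\end{theorem}

For the ordinary ranks all the constants have closed forms.

\begin{theorem}\label{thm:ordinary}
Let $\Delta\ne\Gamma$, and let $p\nmid|\Gamma|$ be the prime minimizing
$a_p\log p$. Let $\iota$ be the number of double cosets
$\Delta\gamma\Delta\ne\Delta$ that are closed under inversion, and put
\[
 N=|\Delta\backslash\Gamma/\Delta|-1,\qquad
 B=\sum_{E\in U}\bigl(|\langle\gamma_E\rangle\backslash\Gamma/\Delta|-1\bigr)
   +\mathbf 1_{p\mid n}\frac\iota2 .
\]
Let $g$ be the greatest common divisor of the numbers $\dim V^\Delta$,
for $V$ a nontrivial irreducible $\F_p[\Gamma]$-module, and put
$s=g\lceil r/g\rceil$. Then
\[
 \Prob(d(X_\Delta)\ge r)
 =\omega\,\Theta(s)\,p^{-(a_ps^2+Bs)/N}\bigl(1+O(e^{-\eps r})\bigr),
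\]
where $\Theta(s)>0$ is the theta series \eqref{eq:theta}, which has
period $N$. We have $\omega=1$ unless $[\Gamma:\Delta]=2$, $|U|=1$ and
$p\mid n$. In that case
\[
 \omega=1+\frac{p^2+1}{2}\sum_k\frac1k,
\]
summed over the $k>1$ prime to $|\Gamma|$ that divide $p-1$ or $p+1$.
The same formula without $\omega$ holds for the abelianization of
$X_\Delta$.
\end{theorem}

For $\Delta=1$ this is the tail of $d(X)$. In that case $N=|\Gamma|-1$
and $\iota$ is the number of involutions in $\Gamma$. The factor $\omega$
can exceed $1$: for $\Gamma=C_2$, $U=\{1\}$ and $n=5$ it is $16/3$.
In this example, given $d(X)\ge r$, the abelianization has rank at least
$r$ with limiting probability only $3/16$.

Next we obtain exact asymptotics for the point masses, and for the part
of the tail that the abelianization misses. For $\Delta=\Gamma$, the
latter is bounded in \cite{SZ} by $O(e^{-(\kappa+\delta)r^2})$ for some
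$\delta>0$.

\begin{theorem}\label{thm:regular}
Each of the probabilities
\[
 \Prob(d_\Delta(Y)\ge r),\qquad \Prob(d_\Delta(Y)=r),\qquad
 \Prob\bigl(d_\Delta(Y)\ge r>d_\Delta(Y^\ab)\bigr)
\]
has the form $C(r)e^{-\kappa(r)r^2-\zeta(r)r}(1+O(e^{-\eps r}))$ with
periodic functions $C>0$, $\kappa>0$ and $\zeta$.
\end{theorem}

The quadratic exponent of the point mass can really depend on the
residue class of $r$. Here are the answers in the models for quadratic
and cyclic cubic number fields.

\begin{corollary}\label{cor:examples}
\textup{(a)} Let $\Gamma=C_2$, $n=1$ and $|U|=1$. Put $u=1$ if
$U=\{1\}$ and $u=0$ otherwise. Then
\begin{align*}
 \Prob\bigl(d(X)\ge r>d(X^\ab)\bigr)
   &\sim\frac{5^{-(r-1)(r+u)}}{2\cdot3^u\,\eta_5(\infty)},\\
 \Prob\bigl(d_\Gamma(X)\ge r>d_\Gamma(X^\ab)\bigr)
   &\sim\frac{5^{-(2r-2)(2r-1+u)}}{2\cdot3^u\,\eta_5(\infty)}.
\end{align*}
\textup{(b)} Let $\Gamma=C_3$, $n=2$ and $U=\{1\}$. Then
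\[
 \Prob(d(X)=r)\sim
 \begin{cases}
 \dfrac{2^{-r^2/4-r}}{\eta_4(\infty)\prod_{j\ge0}(1+2^{-2j-3})},&r\text{ even},\\[12pt]
 \dfrac{2\cdot2^{-(r-1)(r+2)}}{21\,\eta_2(\infty)},&r\text{ odd}.
 \end{cases}
\]
For odd $r$ the main term comes from the quotients $\F_8^{\,r-1}\rt C_7$.
\end{corollary}

Finally, we prove the expansion predicted in \cite{PS}. Put
\[
 G_{q,\alpha}(k)=\frac{\eta_q(\infty)}{\eta_q(k)\eta_q(k+\alpha)}\,q^{-k(k+\alpha)}.
\]
For an irreducible module $V$, let $\F_{q_V}$ be its endomorphism field,
and put $\tau_V=\dim_{\F_{q_V}}V$.

\begin{theorem}\label{thm:LW}
Let $X$ be the Liu--Wood random group with parameter $u\in\Z$. For every
integer $D\ge2$,
\begin{multline*}
 \Prob(d(X)\ge r)=\sum_P\frac1{|P|^u|\Aut P|}\sum_\cF(-1)^{|\cF|-1}
 \prod_{V\in\cF}\ \sum_{k>\tau_V(r-1)-z_V}G_{q_V,\,u\tau_V+z_V}(k)\\
 +O\bigl((D+1)^{-r^2+O(r)}\bigr).
\end{multline*}
Here $P$ runs over the finite groups up to isomorphism, $\cF$ runs over
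the nonempty faithful sets of irreducible $P$-modules with
$\prod_{V\in\cF}q_V^{\tau_V^2}\le D$, and
$z_V=\dim_{\F_{q_V}}Z^1(P,V)$. In particular,
\[
 \Prob(d(X)=r)=G_{2,u}(r)+G_{3,u}(r)+\frac{G_{3,u+1}(r-1)}{2^u}
 +\frac{G_{4,u+1}(r-1)}{2\cdot3^u}+O\bigl(5^{-r^2+O(r)}\bigr).
\]
\end{theorem}

The four terms belong to the monolithic groups $C_2$, $C_3$, $S_3$ and
$A_4$. The first is the one found in \cite{PS}. Monolithic groups with
nonabelian socle contribute at no order, because their total probability
is doubly exponentially small.

\subsection{Method and earlier work}

The upper bounds rest on the crown reduction used in \cite{PS,SZ}, which
comes from work of Gasch\"utz \cite{Gaschutz} and of Dalla Volta and
Lucchini \cite{DVL}. The union bounds in Section~\ref{sec:reduction}
adapt those of \cite{PS,SZ}. One difference is that a crown of $X\Delta$
need not be stable under $\Gamma$.

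To get exact terms, we mark a finite quotient $P$ of $X$ and compute the
joint law of the first cohomology of all irreducible $P\Gamma$-modules.
Localizing a moment problem over a quotient in this way is due to Sawin
\cite{Sawin} and to Sawin and Wood \cite{SWmoment}. For $P=1$, the law
appears in \cite[Theorem~1.2]{SWclass} when $U$ consists of identity
classes and $p\mid n$, and its marginals are in \cite[Lemma~3.3]{SZ}.
Under this law different packets are independent, and
Theorem~\ref{thm:expansion} follows by inclusion--exclusion.

Like \cite{PS,SZ}, we depend on the classification of finite simple
groups. The expansions are asymptotic, and we do not claim convergence
as $K\to\infty$. In Theorems~\ref{thm:tail} and~\ref{thm:regular}, the
periodic functions are obtained by minimizing over a lattice and summing
a Gaussian series, and we give closed forms only in the cases listed
above.

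\section{The probability measure over a marked quotient}\label{sec:law}

Sections~\ref{sec:law}--\ref{sec:expansion} treat the two models
together. In the Liu--Wood model we put $\Gamma=\Delta=1$, $n=1$, $Y=X$,
$w(H)=|H|^u$ and $I_A=A$, and we call every finite group admissible.
Then $M(H)=|H^2(H\Gamma,\Z/n)|/w(H)$ still holds. Indeed, $X$ is the
limit in law of the quotient of a free profinite group of rank $k$ by
$k+u$ Haar-random relations \cite{LW}, and the $H$-moments of these
quotients tend to $|H|^{-u}$. The function $|\Sur(\cdot,H)|$ is locally
constant, and it is uniformly integrable because its square is at most
$\sum_{H'\le H\times H}|\Sur(\cdot,H')|$.

We write $c$ for positive constants that depend only on the model and
may change from line to line. In both models
\begin{equation}\label{eq:moment-bound}
 M(H)\le|H|^c\,|H^2(H\Gamma,\Z/n)|.
\end{equation}
All our events are built countably from events about finite quotients,
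so they are measurable.

\subsection{The joint law of first cohomology}

Fix an admissible $P$. Let $\Prob_P$ be the law of a pair $(X,\phi)$,
with $\phi\in\Sur_\Gamma(X,P)$, that is defined by
\[
 \Exp_P\Phi=\frac1{M(P)}\,\Exp\sum_{\phi\in\Sur_\Gamma(X,P)}\Phi(X,\phi).
\]
We regard $P\Delta$-modules as $X\Delta$-modules through $\phi$. Let
$Z_\Delta(P,A)$ be the group of $1$-cocycles $P\Delta\to A$ that vanish
on $\Delta$, and define $Z_\Delta(X,A)$ likewise. Since
$H^1(\Delta,A)=0$, there is an exact sequence
\begin{equation}\label{eq:Z}
 0\to A^{P\Delta}\to A^\Delta\to Z_\Delta(P,A)\to H^1(P\Delta,A)\to0,
\end{equation}
and the same holds for $X$.

By a \emph{simple module} we mean an irreducible $P\Gamma$-module $V$,
required to be nontrivial in the Sawin--Wood model. Write $q_V=p^{f_V}$,
and define $h_V$, $m_V$ and $u_V$ by
\[
 q_V^{h_V}=|H^1(P\Gamma,V)|,\qquad
 q_V^{h_V+m_V}=|H^1(X\Gamma,V)|,\qquad
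 q_V^{u_V}=w(V)\frac{|V^\Gamma|}{|V^{P\Gamma}|}.
\]
The $m_V$ are random nonnegative integers. In the Sawin--Wood model,
$u_V=u_{V^\vee}=\sum_E\dim_{\F_{q_V}}V^{\gamma_E}$, and $u_V\ge1$ if
$p\mid n$.

For a direct sum $W$ of simple modules, let $\Lambda(W)$ be the group of
alternating forms on $W$ that arise as commutator pairings in central
extensions of $W\rt P\Gamma$ by $\Z/n$. These forms are invariant. Put
$q_V^{\lambda_V}=|\Lambda(V)|$. Schur's lemma gives
$0\le\lambda_V\le1$.

\begin{proposition}\label{prop:law}
Under $\Prob_P$ the variables $m_V$ are independent, except that $m_V$
and $m_{V^\vee}$ are coupled when $p\mid n$. With $q=q_V$ and
$\eta=\eta_q$, their laws are as follows.
\begin{enumerate}
\item[\textup{(a)}] If $p\nmid n$, then $\Prob_P(m_V=k)=G_{q,u_V+h_V}(k)$.
\item[\textup{(b)}] If $p\mid n$ and $V\simeq V^\vee$, put
$b_V=u_V+\frac12-\lambda_V$. Then
\[
 \Prob_P(m_V=k)=\frac{q^{-k^2/2-b_Vk}}{\eta(k)}
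 \prod_{j\ge0}\bigl(1+q^{-b_V-1/2-j}\bigr)^{-1}.
\]
If $p$ is odd or $P=1$, then $q^{\lambda_V}$ is the number of all
invariant alternating $\F_p$-bilinear forms on $V$.
\item[\textup{(c)}] If $p\mid n$ and $V\not\simeq V^\vee$, put
$\delta=h_V-h_{V^\vee}$, $x=u_V+\delta+k-l$ and $y=2u_V-x$. Then
\[
 \Prob_P(m_V=k,\ m_{V^\vee}=l)
 =\frac{\eta(\infty)\eta(2u_V)}{\eta(k)\eta(l)\eta(x)\eta(y)}\,
 q^{-k^2+kl-l^2-(u_V+\delta)k-(u_V-\delta)l}.
\]
\end{enumerate}
\end{proposition}

We write $\mu_P$ for this law of the vector $m=(m_V)$.

\begin{proof}
\noindent\textbf{1. Counting lifts.}
Put $S_t(V)=\prod_{j<t}(q_V^{m_V}-q_V^j)$, and let
$W=\bigoplus_iV_i^{t_i}$ with distinct simple modules $V_i$. The group
$W\rt P$ is admissible, and $w(W\rt P)=w(W)w(P)$.

Equivariant lifts $X\to W\rt P$ of $\phi$ correspond to elements of
$Z_\Gamma(X,W)$. A lift fails to be surjective exactly when some nonzero
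module map $W\to V_i$ sends its cocycle to one that vanishes on
$\ker\phi$. So it is surjective exactly when, for each $i$, its $t_i$
components in $V_i$ are $\F_{q_{V_i}}$-linearly independent modulo
$Z_\Gamma(P,V_i)$. The number of surjective lifts is therefore
$\prod_i|Z_\Gamma(P,V_i)|^{t_i}S_{t_i}(V_i)$. By \eqref{eq:Z},
$w(V)|Z_\Gamma(P,V)|=q_V^{u_V+h_V}$. Summing over $\phi$ and taking
expectations gives
\begin{equation}\label{eq:mixed}
 \Exp_P\prod_iS_{t_i}(V_i)
 =\frac{|H^2(W\rt P\Gamma,\Z/n)|}{|H^2(P\Gamma,\Z/n)|}
 \prod_iq_{V_i}^{-(u_{V_i}+h_{V_i})t_i}.
\end{equation}

\medskip\noindent\textbf{2. The cohomology factor.}
The extension $W\rt P\Gamma$ splits, so all differentials into the bottom
row of its spectral sequence vanish. The kernel $\Ext(W,\Z/n)$ of the
commutator map on $H^2(W,\Z/n)$ is a sum of duals of the $V_i$ whose
characteristic divides $n$. It therefore has no invariants. Hence the
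ratio in \eqref{eq:mixed} equals
\[
 |H^1(P\Gamma,\Hom(W,\Z/n))|\cdot|\Lambda(W)|.
\]

If $b$ is an invariant bilinear form on $W$, then
$((v,\sigma),(v',\sigma'))\mapsto b(v,\sigma v')$ is a $2$-cocycle whose
commutator pairing is $b(v,v')-b(v',v)$. Thus $\Lambda(W)$ contains every
invariant alternating form that vanishes on each simple summand. For odd
$p$ it contains all invariant alternating forms. The same is true for
$P=1$, since taking $\Gamma$-invariants is exact.

By functoriality for inclusions and projections, an invariant
alternating form lies in $\Lambda(W)$ if and only if its restriction to
each simple summand $V$ lies in $\Lambda(V)$. There are $q_V$ invariant
pairings $V\times V'\to\Z/n$ if $p\mid n$ and $V'\simeq V^\vee$, and only
the zero pairing otherwise. Consequently \eqref{eq:mixed} is a product
with one factor for each module of type (a) or (b) and one for each pair
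of type (c). These factors are, respectively,
\begin{equation}\label{eq:factors}
 q^{-(u_V+h_V)t},\qquad q^{\binom t2+(\lambda_V-u_V)t},\qquad
 q^{tt'-(u_V+\delta)t-(u_V-\delta)t'}.
\end{equation}

\medskip\noindent\textbf{3. Inversion.}
The $q$-binomial theorem gives
\[
 \mathbf 1_{m_V=k}=\sum_{i\ge0}
 \frac{(-1)^iq^{-k^2-ki-\binom{i+1}2}}{\eta(k)\eta(i)}\,S_{k+i}(V).
\]
Multiply these identities over a finite set of modules, closed under
duality in characteristics dividing $n$, and take expectations. The
resulting series factors as in \eqref{eq:factors}. We shall see that
each factor converges absolutely, which justifies the interchange and
proves the independence statement. We use Euler's identities
\cite[Corollary~2.2]{Andrews},
\[
 \sum_{i\ge0}\frac{(-z)^iq^{-\binom{i+1}2}}{\eta(i)}=\prod_{j\ge1}(1-zq^{-j}),
 \qquad
 \sum_{i\ge0}\frac{z^i}{\eta(i)}=\prod_{j\ge0}(1-zq^{-j})^{-1}\quad(|z|<1).
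\]
Part (a) follows from the first with $z=q^{-k-u_V-h_V}$. Part (b) follows
from the second with $z=-q^{-b_V-1/2}$, which is allowed because
$u_V\ge1$.

In case (c) we get the stated power of $q$, divided by $\eta(k)\eta(l)$,
times
\[
 \Sigma=\sum_{i,j\ge0}\frac{(-1)^{i+j}}{\eta(i)\eta(j)}\,
 q^{ij-\binom{i+1}2-\binom{j+1}2-xi-yj}.
\]
The exponent equals $-\frac12(i-j)^2-(u_V+\frac12)(i+j)-(x-u_V)(i-j)$, so
the series converges absolutely. Summing over $j$ gives
\[
 \Sigma=\eta(\infty)\sum_{i\ge0}\frac{(-1)^iq^{-\binom{i+1}2-xi}}{\eta(i)\eta(y-i)}.
\]
This vanishes for $y<0$. For $y\ge0$, the finite $q$-binomial theorem
gives
\[
 \Sigma=\frac{\eta(\infty)}{\eta(y)}\prod_{j=1}^y(1-q^{-x-j})
 =\frac{\eta(\infty)\eta(2u_V)}{\eta(x)\eta(y)}.\qedhere
\]
\end{proof}

We record two consequences. First, $S_k(V)\ge|\GL_k(q_V)|\ge q_V^{k^2}/4$
when $m_V\ge k$. So \eqref{eq:factors} and Markov's inequality give
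\begin{equation}\label{eq:markov}
 \mu_P(m_V\ge k)\le4q_V^{-k^2/2+c\tau_Vk}\qquad\text{if }h_{V^\vee}\le\tau_V.
\end{equation}

Second, let $\cS$ be a finite set of simple modules of characteristic
$p$, closed under duality if $p\mid n$. Give $\R^\cS$ the inner product
$\langle v,v'\rangle=\sum_Vf_Vv_Vv'_V$, and put $\bar m_V=m_V+h_V$. The
support of $\mu_P$ on these coordinates is defined by $\bar m_V\ge h_V$
together with
\begin{equation}\label{eq:support}
 \bar m_V\ge-u_V\quad(p\nmid n),\qquad
 |\bar m_V-\bar m_{V^\vee}|\le u_V\quad(p\mid n).
\end{equation}
Since $k^2-kl+l^2=\frac12(k^2+l^2)+\frac12(k-l)^2$, on this support we
have
\begin{equation}\label{eq:gaussian}
 \mu_P(m)=p^{-a_p\|m\|^2+O_{P,\cS}(1+\|m\|)}.
\end{equation}

\subsection{The rank of a packet}

A \emph{packet of $X$} is a packet of one of its finite
$\Gamma$-quotients, identified under inflation. Its \emph{norm} is the
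common order of its members, and it is \emph{principal} if it consists of
the trivial module. For a test module $A$ and a packet $\beta$, put
\[
 \rho_A=\left\lceil\frac{\dim Z_\Delta(X,A)}{\dim A}\right\rceil,\qquad
 \rho_\beta=\max_{A\text{ over }\beta}\rho_A.
\]
The restriction of $\Ind A$ to $P$ is semisimple and $p\nmid|\Gamma|$, so
$\Ind A$ is semisimple. Write $I_A=\bigoplus_VV^{e_V}$, so that
$f_Ve_V=\dim\Hom_{P\Delta}(A,V)$. In the Sawin--Wood model, trivial
summands of $\Ind A$ have no first cohomology, since $X_\Gamma=1$.
Shapiro's lemma and \eqref{eq:Z} therefore give
\begin{equation}\label{eq:shapiro}
 \dim Z_\Delta(X,A)=\dim Z_\Delta(P,A)+\langle e,m\rangle
 =\dim A^\Delta-\dim A^{P\Delta}+\langle e,\bar m\rangle.
\end{equation}

Thus $\rho_\beta$ is an explicit function of $(m_V)_{V\in\cS_\beta}$.
Here $\cS_\beta$ consists of the constituents of the $I_A$ with $A$ over
$\beta$, together with their duals if $p\mid n$. These modules lie over
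$\beta$, so distinct packets have independent ranks under $\Prob_P$.
The series in Theorem~\ref{thm:expansion} is
\begin{equation}\label{eq:pi}
 \pi_{P,\beta}(r)=\sum_{m:\ \rho_\beta(m)\ge r}\mu_P(m),
\end{equation}
where $m$ runs over $\Z_{\ge0}^{\cS_\beta}$.

If $X$ acts trivially on $A$, then $Z_\Delta(X,A)=\Hom_\Delta(X,A)$.
A tuple $\Delta$-generates $Y^\ab$ if it does so modulo every prime, and
these reductions are semisimple $\Delta$-modules. Hence, as in
\cite[Lemma~3.1]{SZ},
\begin{equation}\label{eq:abelian-rank}
 d_\Delta(Y^\ab)=\sup_{\beta\text{ principal}}\rho_\beta.
\end{equation}

\section{Reduction to packets of bounded norm}\label{sec:reduction}

The goal of this section is the following statement.

\begin{proposition}\label{prop:reduction}
Given $K$, every sufficiently large $T$ has the following property.
Outside an event of probability $O(e^{-Kr^2})$, no packet of norm greater
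than $T$ has $\rho_\beta\ge r$, and $d_\Delta(Y)\ge r$ holds if and only
if $\rho_\beta\ge r$ for some packet $\beta$.
\end{proposition}

For finite groups $H\le E$, let $d_H(E)$ be the least number of elements
that generate $E$ together with $H$. Suppose that $L$ has trivial
Frattini subgroup and a unique minimal normal subgroup $A$. Its
\emph{crown-based power} $L_t$ is the group of $t$-tuples in $L$ whose
entries agree modulo $A$. We use four known results.

\begin{enumerate}
\item[(I)] If $d_H(E)\ge r\ge4$, then $E$ has a quotient $L_t$ such that
$d_H(L_t)\ge r$, while every proper quotient of $L_t$ has $d_H\le r-1$.
Here $H$ also denotes its images. If $A$ is nonabelian, then
$t>|A|^{r-3}$. These are \cite[Lemmas~3.6 and~3.7]{SZ}, and the last
assertion rests on \cite[Proposition~6]{LT}.
\item[(II)] If $V$ is a faithful irreducible module for a finite group
$J$, then $|H^1(J,V)|<|V|$ \cite[Theorem~A]{AG}.
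\item[(III)] For every finite group $J$ we have
$|H^2(J,\Z/n)|\le|J|^{c(d(J)+1)}$. This is \cite[Lemma~3.13]{SZ},
deduced there from \cite{GKKL}.
\item[(IV)] Finite simple groups are $2$-generated \cite{AG}, and at most
two have any given order \cite{KLST}.
\end{enumerate}

\subsection{The crown dichotomy}

\begin{lemma}\label{lem:dichotomy}
We have $d_\Delta(Y)\ge\rho_A$ for every test module $A$. If
$d_\Delta(Y)\ge r\ge4$, then one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] Some test module $A$ has $\rho_A\ge r$, and the image
of $X\Delta$ in $\GL(A)$ has at most $r-1+|\Delta|$ generators.
\item[\textup{(ii)}] The group $X\Delta$ maps onto a crown-based power
$L_t$ with $A$ nonabelian and $t>|A|^{r-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $Z_\Delta(X,A)$ is determined by its values on a set of
$\Delta$-generators of $X$. If $\Delta$ acts trivially on $A$, then the
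associated homomorphism $X\Delta\to A\rt\GL(A)$ kills $\Delta$, so the
cocycle factors through $X_\Delta$. This proves the first assertion.

Suppose $d_\Delta(Y)\ge r$. By compactness, some finite $\Delta$-quotient
$G$ of $Y$ has $d_\Delta(G)\ge r$. Apply (I) with $(E,H)=(G\Delta,\Delta)$
if $Y=X$, and with $(E,H)=(G,1)$ if $Y=X_\Delta$. In both cases $E$ is a
quotient of $X\Delta$ and $H$ is the image of $\Delta$. If $A$ is
nonabelian, we get (ii).

Otherwise let $A_1\simeq A$ be a coordinate subgroup of $L_t$. Choose
$x_1,\dots,x_{r-1}$ that generate $L_t/A_1$ together with $H$. For each
$(a_i)\in A_1^{r-1}$, the group $\langle H,a_1x_1,\dots,a_{r-1}x_{r-1}\rangle$
is a proper supplement to $A_1$, and hence a complement. Different tuples
give different complements.

Fix one of these complements. The $|A|^{r-1}$ complements then give
$|A|^{r-1}$ cocycles $L_t\to A_1$ that vanish on $H$ and on $A_1$. The
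projection onto $A_1$ along the fixed complement is a further cocycle
vanishing on $H$. Thus $|Z_\Delta(X,A)|>|A|^{r-1}$.

The characteristic of $A$ does not divide $|\Gamma|$. If it did, then
$H^1(X,A)=0$, and so $|Z_\Delta(X,A)|\le|A|$. Also $I_A\ne0$ by
\eqref{eq:shapiro}. The action on $A$ factors through $L_t/A_1$, so (i)
holds.
\end{proof}

\subsection{Crowns with nonabelian socle}

\begin{lemma}\label{lem:nonabelian}
Alternative \textup{(ii)} has probability $O(\exp(-2^r))$.
\end{lemma}

\begin{proof}
Suppose that (ii) holds. Write $A=S^a$ with $S$ simple, and put
$\ell=\log_2|A|$. Then $|\Aut A|\le2^{\ell^2}$. We take $r$ larger than a
constant depending only on the model.

\medskip\noindent\textbf{1. A $\Gamma$-stable base.}
Let $R_0$ be the intersection of the $\Gamma$-conjugates of the kernel of
$X\to L/A$, and put $J=X\Gamma/R_0$. Then $J$ embeds in
$\Out(A)\wr\Gamma$, so $\log|J|\le c\ell^2$. The image of $R_0$ in $L_t$
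is a normal subgroup inside $A^t$, and hence is a product of coordinate
subgroups. Its index is at most $|J|$, so it contains at least $t/2$ of
them.

For each such coordinate $i$, project onto the first simple factor. This
gives epimorphisms $\sigma_i:R_0\to S$ with distinct kernels $R_i$. Let
$\Pi_i$ be the normalizer of $R_i$ in $X\Gamma$, and let
$\theta_i:\Pi_i\to\Out(S)$ be the outer action obtained through
$\sigma_i$.

\medskip\noindent\textbf{2. Many coordinates have the same type.}
The coordinates of an element of $L_t$ agree modulo $A$. Hence
$X_0=\Pi_i\cap X$ and $\theta_i|_{X_0}$ do not depend on $i$, and
$[X:X_0]\le a$. Each $\Pi_i$ is a union of at most $|\Gamma|$ of the at
most $a|\Gamma|$ cosets of $X_0$, and $\theta_i$ is determined by one
value on each of them. By (IV), $|\Out S|\le|S|^2$. So there are at most
$(a|\Gamma||S|^2)^{|\Gamma|}\le|A|^c$ different pairs $(\Pi_i,\theta_i)$.

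Each $R_i$ has at most $a|\Gamma|$ conjugates in $X\Gamma$. Therefore,
for an integer $c_1$ depending only on $\Gamma$, we can choose
\[
 j=|A|^{r-c_1}
\]
indices with the same pair $(\Pi_i,\theta_i)$ and with pairwise
nonconjugate $R_i$. Let $R$ be the intersection of all conjugates of
these $R_i$. Then $R_0/R\simeq B^j$, where $B=S^b$ and
$b=[X\Gamma:\Pi_i]\le a|\Gamma|$.

Use the same coset representatives for all the chosen $i$. The $j$ outer
actions $J\to\Out(B)=\Out(S)\wr\Sym_b$ then coincide, since each is
induced from $\theta_i$. As $B$ has trivial centre, $X\Gamma/R$ is the
$j$-fold fibre power over $J$ of
\[
 \widetilde J=J\times_{\Out B}\Aut B.
\]
The order of $B$ is prime to $|\Gamma|$. By Schur--Zassenhaus, we may
conjugate by an element of $B^j$ to make the image of $\Gamma$ diagonal.
The $\Gamma$-group $G=X/R$ then admits all coordinate permutations as
automorphisms, so $|\Aut_\Gamma G|\ge j!$.

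\medskip\noindent\textbf{3. The union bound.}
Given $|A|$ and $r$, the group $G$ is determined by $S$, $a$, $b$, the
subgroup $\widetilde J$ of $(\Out(A)\wr\Gamma)\times\Aut B$, and a map
$\Gamma\to\widetilde J$. The ambient group has order at most
$\exp(c\ell^2)$. Together with (IV), this leaves at most $\exp(c\ell^4)$
possibilities for $G$.

Since $B^j$ is perfect, the spectral sequence, (III) and (IV) give
\[
 |H^2(G\Gamma,\Z/n)|\le|H^2(J,\Z/n)|\,|H^2(S,\Z/n)|^{bj}
 \le\exp(c\ell^4)|A|^{cj}.
\]
By \eqref{eq:moment-bound}, $M(G)$ satisfies a bound of the same form.
The probability that $X$ maps onto $G$ is at most $M(G)/|\Aut_\Gamma G|$.
So a given value of $|A|$ contributes at most
\[
 \exp(c\ell^4)\frac{|A|^{cj}}{j!}\le|A|^{-j},
\]
where we used $j!\ge|A|^{(r-c_1-1)j}$. Now sum over $|A|\ge60$.
\end{proof}

\subsection{Large modules}

\begin{lemma}\label{lem:large}
There is a constant $c_2$ with the following property. Let $s\ge c_2$,
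$1\le d\le s^2/c_2$ and $T\ge2$. Consider the event that some irreducible
$X\Gamma$-module $V$ satisfies
\[
 |V|\ge T,\qquad |H^1(X\Gamma,V)|\ge|V|^s,
\]
and that the image of $X\Gamma$ in $\GL(V)$ has at most $d$ generators.
This event has probability $O(T^{-s^2/5})$, uniformly in $s$, $d$ and $T$.
\end{lemma}

\begin{proof}
Fix $q=q_V$ and $\tau=\tau_V$. There are at most $q^{\tau^2(d+|\Gamma|)}$
choices for the image $J\le\GL_\tau(q)$ and the map $\Gamma\to J$. They
determine the image $P$ of $X$, which is the normal Hall
$|\Gamma|'$-subgroup of $J$.

The kernel of $P\Gamma\to J$ has order prime to $pn$. Hence (II) gives
$h_V,h_{V^\vee}<\tau$, while (III) and \eqref{eq:moment-bound} give
$M(P)\le q^{c\tau^2d}$. The event requires $m_V\ge\lceil(s-1)\tau\rceil$
for some $\phi\in\Sur_\Gamma(X,P)$. By \eqref{eq:markov}, the pair
$(q,\tau)$ contributes at most
\[
 4q^{\tau^2(cd+cs-(s-1)^2/2)}\le4|V|^{-s^2/4}
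\]
if $c_2$ is large. At most $|V|$ pairs $(q,\tau)$ give the same $|V|$.
Summing over $|V|\ge T$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
By \eqref{eq:Z}, $\rho_A\ge r$ implies $|H^1(X\Delta,A)|>|A|^{r-2}$.
First apply Lemmas~\ref{lem:dichotomy}--\ref{lem:large} with
$\Delta=\Gamma$, $Y=X$ and $T=2$. They give
$\Prob(d_\Gamma(X)\ge r)\ll2^{-(r-2)^2/5}$. Therefore
$d(X\Gamma)\le r^{3/2}$ outside an event of probability $O(e^{-\eps r^3})$.

Now return to general $\Delta$ and $Y$. Suppose that $\rho_A\ge r$, with
$A$ over a packet of norm greater than $T$. Put $s=(r-2)/|\Gamma|$.
Shapiro's lemma gives $|H^1(X\Gamma,\Ind A)|>|\Ind A|^s$. So some
irreducible summand $V$ of $\Ind A$ has $|H^1(X\Gamma,V)|\ge|V|^s$. It
lies over the same packet, so $|V|>T$. By Lemma~\ref{lem:large} with
$d=r^{3/2}$, this has probability $O(e^{-Kr^2})$ once $T$ is large. The
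remaining assertion follows from Lemmas~\ref{lem:dichotomy}
and~\ref{lem:nonabelian}.
\end{proof}

\section{Proof of the complete expansion}\label{sec:expansion}

\begin{lemma}\label{lem:exponent}
For each test module $A$ we have
$\mu_P(\rho_A\ge r)=e^{-\kappa_Ar^2+O(r)}$, and
$\kappa_A\ge\log|A|/(2|\Gamma|)$. In particular,
$\pi_{P,\beta}(r)=e^{-\kappa_\beta r^2+O(r)}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cone of vectors $v\ge0$, subject also to
$v_V=v_{V^\vee}$ if $p\mid n$. By \eqref{eq:support}, the support of
$\mu_P$ is at finite Hausdorff distance from $\mathcal C$. By
\eqref{eq:shapiro}, the condition $\rho_A\ge r$ has the form
$\langle e,m\rangle\ge r\dim A+O(1)$.

Let $v$ minimize $a_p\|v\|^2$ on $\mathcal C$ subject to
$\langle e,v\rangle\ge\dim A$. Write $e^\vee_V=e_{V^\vee}$. Then $v$ is a
multiple of $e$ if $p\nmid n$, and of $e+e^\vee$ if $p\mid n$. The
minimum is
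\[
 \frac{(\dim A)^2}{\|e\|^2+\mathbf 1_{p\mid n}\langle e,e^\vee\rangle}
 =\frac{\kappa_A}{\log p},
\]
because $\|e\|^2=\dim\End I_A$ and
$\langle e,e^\vee\rangle=\dim\Hom(I_A,I_A^\vee)$.

Every point of the support with $\rho_A\ge r$ has $\|m\|\ge r\|v\|-O(1)$,
and one such point lies within $O(1)$ of $rv$. The estimate now follows
from \eqref{eq:gaussian}. Finally, $A$ is a cyclic module, so
\[
 |\Hom(I_A,I_A^\vee)|\le|\End I_A|\le|\Hom_{P\Delta}(A,\Ind A)|\le|A|^{|\Gamma|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
A faithful set of at most $k$ packets of norm at most $T$ forces
$|P|\le(T!)^{k|\Gamma|}$. So there are finitely many such pairs $(P,\cF)$.
Choose $T\ge e^{2|\Gamma|K}$ large enough for
Proposition~\ref{prop:reduction}, and choose $k>2|\Gamma|K/\log2$. By
Lemma~\ref{lem:exponent}, every $\cF$ in \eqref{eq:expansion} has fewer
than $k$ members, each of norm at most $T$. This proves that the sum is
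finite.

Let $\cN$ be the number of packets of $X$ that have norm at most $T$ and
$\rho_\beta\ge r$. A finite set of packets of $X$ is faithful on a unique
quotient of $X$. If this quotient is isomorphic to $P$, then the set is
the pullback of a faithful set $\cF$ of packets of $P$ for exactly
$|\Aut_\Gamma P|$ pairs $(\phi,\cF)$. By the definition of $\Prob_P$ and
the independence of packets,
\begin{equation}\label{eq:binomial}
 \Exp\binom{\cN}{j}=\sum_P\frac{M(P)}{|\Aut_\Gamma P|}
 \sum_{|\cF|=j}\ \prod_{\beta\in\cF}\pi_{P,\beta}(r),
\end{equation}
where $\cF$ is faithful and its members have norm at most $T$.

Bonferroni's inequalities give
\[
 \Bigl|\mathbf 1_{\cN\ge1}-\sum_{j=1}^{k-1}(-1)^{j-1}\binom\cN j\Bigr|\le\binom\cN k.
\]
By Lemma~\ref{lem:exponent}, each of the finitely many terms with
$\sum_{\beta\in\cF}\kappa_\beta>K$ is $O(e^{-Kr^2})$. This includes all
terms with $|\cF|=k$. Take expectations and apply
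Proposition~\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LW}]
In the Liu--Wood model a packet is a single irreducible module $V$. We
have $e^{\kappa_V}=q_V^{\tau_V^2}$ and $u_V+h_V=u\tau_V+z_V$. The
condition $\rho_V\ge r$ reads $m_V>\tau_V(r-1)-z_V$. Apply
\eqref{eq:expansion} with $K=\log(D+1)$, and move the terms of exponent
$K$ into the error.

For $D=4$ each $\cF$ has one member. The pairs $(P,V)$ are $(1,\F_2)$,
$(1,\F_3)$, $(C_2,\F_3)$ and $(C_3,\F_4)$, with $z_V=0,0,1,1$.
Subtracting the formula at $r+1$ from the formula at $r$ gives the last
assertion.
\end{proof}

\section{Exact asymptotics on residue classes}\label{sec:regular}

From now on $X$ is the Sawin--Wood group. Call a nonnegative sequence
\emph{regular} if, on each residue class of some modulus, it is either
eventually zero or equal to $Ce^{-\kappa r^2-\zeta r}(1+O(e^{-\eps r}))$
with $C>0$. Positive linear combinations of regular sequences are
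regular.

\subsection{Gaussian sums over moving polyhedra}

\begin{lemma}\label{lem:lattice}
Let $Q$ be a positive definite rational quadratic form on $\R^k$, and let
$b$ be a real linear form. Let $W_1,\dots,W_k$ be positive functions on
$\Z_{\ge0}$ that converge exponentially fast to positive limits. Let
$D_r\subseteq\Z_{\ge0}^k$ be defined by finitely many inequalities
$L_j(m)\ge\alpha_jr+\alpha_j'$ with integer coefficients. Then
\[
 F(r)=\sum_{m\in D_r}p^{-Q(m)-b(m)}\prod_iW_i(m_i)
\]
is regular.
\end{lemma}

\begin{proof}
Include the conditions $m_i\ge0$ among the inequalities. If the real
polyhedron $\{v:L_j(v)\ge\alpha_j\text{ for all }j\}$ is empty, then
Farkas' lemma shows that $D_r$ is empty for large $r$.

Otherwise let $v$ minimize $Q$ on this polyhedron, and call $j$
\emph{active} if $L_j(v)=\alpha_j$. The point $v$ minimizes $Q$ on the
rational affine space cut out by the active equations, so it is rational.
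By the optimality conditions, the rational linear form
$L(y)=Q(v+y)-Q(v)-Q(y)$ is a nonnegative combination of the active $L_j$.

Fix $r_0$, and let $r=r_0+t$ with $t$ divisible by a common denominator
of $v$. Put $m=tv+y$. The active inequalities become
$L_j(y)\ge\alpha_jr_0+\alpha_j'$, which do not involve $t$. Let
$\mathcal Y$ be their set of integer solutions. If $\mathcal Y$ is empty,
then $F(r)=0$. If not, $L$ is bounded below on $\mathcal Y$ and takes
discrete values, so it has a minimum $L_0$ there. We have
\[
 F(r)=p^{-t^2Q(v)-t(b(v)+L_0)}\sum_y
 p^{-t(L(y)-L_0)}p^{-Q(y)-b(y)}\prod_iW_i(tv_i+y_i),
\]
summed over the $y\in\mathcal Y$ that satisfy the inactive inequalities.

For small $\eps$ and large $t$, the inactive inequalities hold whenever
$\|y\|\le\eps t$. The terms with $L(y)>L_0$ or $\|y\|>\eps t$ have
exponentially small total. In the other terms, $W_i(tv_i+y_i)$ is
exponentially close to $W_i(\infty)$ if $v_i>0$. So the last sum converges
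exponentially fast to the positive number
\[
 \sum_{y\in\mathcal Y,\ L(y)=L_0}p^{-Q(y)-b(y)}
 \prod_{v_i=0}W_i(y_i)\prod_{v_i>0}W_i(\infty).\qedhere
\]
\end{proof}

It follows that $\pi_{P,\beta}(r)$ and $\mu_P(\rho_\beta=r)$ are regular.
To see this, partition the sum by recording, for each test module $A$
over $\beta$, whether $\rho_A$ is less than, equal to, or greater than
$r$. Also record $m_V-m_{V^\vee}$ for each pair of type (c). There are
finitely many parts. By \eqref{eq:shapiro} and
Proposition~\ref{prop:law}, each part is a constant multiple of a sum as
in Lemma~\ref{lem:lattice}, with $Q(m)=a_p\|m\|^2$.

\subsection{One packet accounts for the rank}

Let $\sum^*$ denote summation over the pairs $(P,\beta)$ with $\beta$ a
faithful packet of norm at most $T$, with weight $M(P)/|\Aut_\Gamma P|$.
The packet $\beta$ is principal exactly when $P=1$.

\begin{proposition}\label{prop:one-packet}
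Fix $K$ and a sufficiently large $T$. Up to a factor $1+O(e^{-\eps r^2})$
and an additive error $O(e^{-Kr^2})$, the three probabilities in
Theorem~\ref{thm:regular} are, respectively,
\[
 \sideset{}{^*}\sum\pi_{P,\beta}(r),\qquad
 \sideset{}{^*}\sum\mu_P(\rho_\beta=r),\qquad
 \sideset{}{^*}\sum_{P\ne1}\pi_{P,\beta}(r).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reduction} at $r$ and $r+1$, and by
\eqref{eq:abelian-rank}, we may compute both ranks using only packets of
norm at most $T$. In the three cases, call such a packet \emph{good} if,
respectively, $\rho_\beta\ge r$, or $\rho_\beta=r$, or $\beta$ is
nonprincipal and $\rho_\beta\ge r$. As in \eqref{eq:binomial}, the stated
sums are the expected numbers of good packets.

The number of good packets is at least the indicator of the event in
question. The excess is at most the number of ordered pairs
$(\beta,\beta')$ of distinct packets with $\beta$ good and
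$\rho_{\beta'}\ge r$. The expected number of these pairs is a finite
linear combination of terms
\[
 \mu_{P'}(\beta\text{ is good})\,\pi_{P',\beta'}(r),
\]
where $\{\beta,\beta'\}$ is faithful on $P'$. The second factor is
$O(e^{-\eps r^2})$. Let $P$ be the quotient of $P'$ on which $\beta$ is
faithful. It suffices to prove that
\[
 \mu_{P'}(\beta\text{ is good})\le e^{O(r)}\mu_P(\beta\text{ is good}).
\]

For the condition $\rho_\beta\ge r$ this follows from
Lemma~\ref{lem:exponent}, since $\kappa_\beta$ is the same for $P$ and
$P'$. For the condition $\rho_\beta=r$, use the coordinates $\bar m$. By
\eqref{eq:shapiro}, $\rho_\beta$ is the same function of $\bar m$ for both
groups. Inflation can only increase $h_V$, so \eqref{eq:support} shows
that the support of $\mu_{P'}$ lies in that of $\mu_P$. On the set where
$\rho_\beta=r$ we have $\|\bar m\|=O(r)$. By \eqref{eq:gaussian}, the two
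masses at each such point differ by a factor $e^{O(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The three sums in Proposition~\ref{prop:one-packet} are regular, and each
of their terms is $O(e^{-\eps r^2})$. It remains to bound them below by
$e^{-K_0r^2}$, for all large $r$ and some $K_0$ independent of $T$. We can
then take $K>K_0$.

Suppose that $\Delta\ne\Gamma$. Choose a prime $\ell\nmid|\Gamma|$ and a
prime $p\equiv1\pmod\ell$ with $p\nmid n|\Gamma|$. Let $P$ be the sum-zero
submodule of $\F_\ell[\Gamma/\Delta]$. The coordinate at $\Delta$ gives a
nontrivial character $P\to\F_p^\times$ whose stabilizer is $\Delta$.
Extend it trivially over $\Delta$ to a test module $A$, and let $\beta$ be
its packet.

The restriction of $V=\Ind A$ to $P$ is a sum of distinct characters, and
$V$ is simple. For every test module $A'$ over $\beta$, both
$Z_\Delta(P,A')$ and $\Hom_{P\Delta}(A',V)$ have dimension at most
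$\dim A'$, with equality for $A'=A$. So $\rho_\beta=r$ when $m_V=r-1$ and
all other coordinates vanish. This point has mass $e^{-O(r^2)}$, which
gives all three lower bounds.

Suppose that $\Delta=\Gamma$. For the first two bounds use a principal
packet with $p\nmid n$, taking $m_V=\tau_Vr$ for one $V$ and the other
coordinates zero. For the third, apply Lemma~\ref{lem:exponent} to any
nonprincipal packet, such as the one just constructed for the trivial
subgroup.
\end{proof}

\section{Comparison with the abelianization}\label{sec:comparison}

\subsection{The least quadratic exponent}

Let $\Delta\ne\Gamma$ and $N=|\Delta\backslash\Gamma/\Delta|-1$. For the
trivial $\Delta$-module $\F_\ell$, the module $I_{\F_\ell}$ is self-dual
and its endomorphism algebra has dimension $N$. Hence
\begin{equation}\label{eq:trivial}
 \kappa_{\F_\ell}=\frac{a_\ell\log\ell}{N}.
\end{equation}

\begin{proposition}\label{prop:rigidity}
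Let $P\ne1$, and let $A$ be a test module of characteristic $p$ over a
faithful packet of $P$. Then $\kappa_A\ge\kappa_{\F_p}$.

Suppose moreover that $\kappa_A\le\kappa_{\F_\ell}$ for every prime
$\ell\nmid|\Gamma|$. Then $[\Gamma:\Delta]=2$, $p\mid n$ and $p\ge5$. The
group $P$ is cyclic, is centralized by $\Delta$, and is inverted by
$\Gamma\setminus\Delta$. Either $|P|$ divides $p-1$ and $A=\F_p$, or $|P|$
divides $p+1$ and $A=\F_{p^2}$. In both cases $P\times\Delta$ acts on $A$
by a character $\chi\psi$ that is inverted by $\Gamma\setminus\Delta$.
\end{proposition}

\begin{proof}
Put $d=\dim A$ and $I=I_A=\Ind A$. For semisimple modules, the dimension
of $\Hom$ is an inner product on multiplicity vectors. By
Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
 \kappa_A\ge\frac{a_pd^2\log p}{\dim\End I},
\end{equation}
and for $p\mid n$ equality requires $I\simeq I^\vee$. Mackey's formula
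gives
\[
 \dim\End I=\sum_{\gamma\in\Delta\backslash\Gamma/\Delta}
 \dim\Hom_{P(\Delta\cap{}^\gamma\Delta)}(A,{}^\gamma A).
\]
The term for $\gamma=1$ is at most $d$. We show that the whole sum is at
most $Nd^2$, and examine the case of equality. We use repeatedly that
$P$ has no nontrivial $\Gamma$-invariant character.

\medskip\noindent\textbf{Case 1: $P$ does not act by scalars in $\F_p$.}
By Clifford theory, $A|_P$ is a sum of $k$ distinct conjugate
irreducibles of dimension $d_0$, each with the same multiplicity. Here
$kd_0\ge2$, so $\dim\End_PA\le d^2/(kd_0)\le d^2/2$. By Cauchy--Schwarz,
each term with $\gamma\notin\Delta$ is at most $d^2/2$. Since $d\ge2$,
\[
 \dim\End I\le d+Nd^2/2\le Nd^2.
\]

Equality forces $N=1$, $d=2$, $\End_{P\Delta}A=\F_{p^2}$, and
${}^\gamma A|_P\simeq A|_P$ for all $\gamma$. So $P\Delta$ acts on
$A=\F_{p^2}$ by a character. Its restriction $\chi$ to $P$ has
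$\Gamma$-orbit $\{\chi,\chi^p\}$. As $N=1$, the subgroup $\Delta$ is
maximal. It is therefore the stabilizer of $\chi$, and has index $2$. The
character $\chi^{p+1}$ is invariant, and hence trivial.

\medskip\noindent\textbf{Case 2: $P$ acts by a character $\chi:P\to\F_p^\times$.}
The stabilizer $\Gamma_\chi$ contains $\Delta$ and is a proper subgroup.
The terms with $\gamma\notin\Gamma_\chi$ vanish, so
\[
 \dim\End I\le d+(N-1)d^2\le Nd^2.
\]
Equality forces $d=1$, and forces $\Gamma\setminus\Gamma_\chi$ to be a
single double coset of $\Delta$. Then $\Delta$ is transitive on the
conjugates of $\chi$ other than $\chi$. So $\Gamma$ is $2$-transitive on
the orbit of $\chi$, and has even order.

\medskip
The two cases and \eqref{eq:CS} prove $\kappa_A\ge\kappa_{\F_p}$. Under
the additional hypothesis, equality holds throughout. Then $|\Gamma|$ is
even, so $p$ and $|P|$ are odd. A prime factor $\ell$ of the order of
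$\chi$ is odd, is prime to $|\Gamma|$, and divides $p^2-1$. So
$3\le\ell<p$. The inequality $a_p\log p\le a_\ell\log\ell$ now forces
$p\mid n$, and hence $I\simeq I^\vee$.

In Case~1 we have $I|_{P\Delta}\simeq A^2$, so $A$ is self-dual. The
character $\chi\psi$ of $P\Delta$ is thus inverted by the $p$th power map.
Conjugation by $\Gamma\setminus\Delta$ also acts on it as this map, since
${}^\gamma A\simeq A$ and ${}^\gamma\chi=\chi^p$.

In Case~2, self-duality makes $\chi^{-1}\ne\chi$ a conjugate of $\chi$.
It is fixed by $\Delta$, so the orbit of $\chi$ is $\{\chi,\chi^{-1}\}$.
Only the double coset $\Gamma\setminus\Gamma_\chi$ contributes to Mackey's
formula for $\Hom(I,I^\vee)$. Hence $N=\dim\End I=\dim\Hom(I,I^\vee)\le1$.
Therefore $\Gamma_\chi=\Delta$, and ${}^\gamma A\simeq A^\vee$ for
$\gamma\notin\Delta$.

In both cases the packet is faithful, so $\chi$ is injective. This gives
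the description of $P$.
\end{proof}

\subsection{The dihedral contribution}\label{subsec:dihedral}

Suppose that $A$ has the form described in
Proposition~\ref{prop:rigidity}, and that $\psi$ has odd order. Then
$P\Gamma$ acts on $I_A$ through a dihedral group of twice odd order. We
have $I_A=V^{\dim A}$, where $V$ is two-dimensional, absolutely
irreducible and orthogonal. Thus $q_V=p$, $h_V=\lambda_V=0$, and
$\kappa_A=\frac12\log p$. By \eqref{eq:shapiro},
\[
 \rho_A=m_V+1\quad\text{if }\psi=1,\qquad \rho_A=m_V\quad\text{if }\psi\ne1.
\]

Let $\sgn$ be the nontrivial $\F_p$-character of $\Gamma/\Delta$. If
$\psi=1$, then $V^{\gamma_E}$ has dimension $2$ when $\gamma_E\in\Delta$
and dimension $1$ otherwise. So $u_V=u_\sgn+|U|$, and
Proposition~\ref{prop:law}(b) gives
\begin{equation}\label{eq:dihedral}
 \frac{\mu_P(\rho_A\ge r)}{\Prob(m_\sgn\ge r)}
 =p^{-(|U|-1)r+u_\sgn+|U|}\prod_{j=1}^{|U|}\bigl(1+p^{-u_\sgn-j}\bigr)
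 \bigl(1+O(p^{-r})\bigr).
\end{equation}
If $|U|=1$, then $u_\sgn=1$ by the fixed-vector assumption, and the right
side tends to $p^2+1$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
For $\Delta=\Gamma$, formula \eqref{eq:kappa} gives the constant $\kappa$
of \eqref{eq:SZ}. The theorem then consists of \eqref{eq:SZ} and the bound
\[
 \Prob\bigl(d_\Gamma(X)\ge r>d_\Gamma(X^\ab)\bigr)\ll e^{-(\kappa+\delta)r^2},
 \qquad\delta>0,
\]
from \cite[Section~3.6]{SZ}.

Let $\Delta\ne\Gamma$. By Proposition~\ref{prop:rigidity}, every test
module has $\kappa_A\ge\kappa_\Delta$. The asymptotic formula follows from
Theorem~\ref{thm:regular}, Proposition~\ref{prop:one-packet} and
Lemma~\ref{lem:exponent}.

To compare with $X^\ab$, use the third sum in
Proposition~\ref{prop:one-packet} and bound each $\pi_{P,\beta}(r)$ by
$\sum_A\mu_P(\rho_A\ge r)$. We have
$\Prob(d_\Delta(X^\ab)\ge r)\ge e^{-\kappa_\Delta r^2+O(r)}$, so the terms
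with $\kappa_A>\kappa_\Delta$ have relative size $O(e^{-\eps r^2})$. Any
other $A$ is described by Proposition~\ref{prop:rigidity}. In particular,
it exists only in the exceptional case named in the theorem.

Consider such an $A$. If $\psi$ had even order, one of its powers would be
a $\Gamma$-invariant quadratic character of $\Delta$. For that character
\eqref{eq:kappa} equals $\frac14\log p<\kappa_A=\kappa_\Delta$, which is
impossible. So $\psi$ has odd order.

If $\psi=1$, then \eqref{eq:dihedral} is bounded, and $m_\sgn\ge r$
implies $d_\Delta(X^\ab)\ge r$. If $\psi\ne1$, then $V_0=V|_\Gamma$ is a
simple $\Gamma$-module with the same parameters $q$, $u$ and $\lambda$ as
$V$. Hence $\mu_P(\rho_A\ge r)=\Prob(m_{V_0}\ge r)$, and the event
$m_{V_0}\ge r$ again implies $d_\Delta(X^\ab)\ge r$. So the ratio is
bounded.
\end{proof}

\subsection{The constants for the ordinary rank}

Let $p$ be as in Theorem~\ref{thm:ordinary}. It is unique, since no prime
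is the square of another. Write
\[
 \F_p[\Gamma/\Delta]=\F_p\oplus\bigoplus_{V\in\cS}V^{e_V}.
\]
Then $e=e^\vee$, $\|e\|^2=N$ and $f_Ve_V=\dim V^\Delta$. Use the notation
of Proposition~\ref{prop:law} with $P=1$, and put $b_V=u_V$ in cases (a)
and (c).

For $m\in\Z^\cS$, let $W(m)$ be a product with one factor for each module
of type (a) or (b) and one for each pair of type (c). With $\eta=\eta_q$,
these factors are, respectively,
\[
 \frac1{\eta(\infty)},\qquad
 \frac1{\eta(\infty)\prod_{j\ge0}(1+q^{-b_V-1/2-j})},\qquad
 \frac{\eta(2u_V)\,q^{-i^2/2}}{\eta(\infty)\eta(u_V+i)\eta(u_V-i)},
\]
where $i=m_V-m_{V^\vee}$. Define
\begin{equation}\label{eq:theta}
 \Theta(s)=\sum_{\substack{m\in\Z^\cS\\\langle e,m\rangle=s}}
 W(m)\,p^{-a_p\|m-se/N\|^2-\langle b,\,m-se/N\rangle}.
\end{equation}
Translation by $e$ shows that $\Theta(s+N)=\Theta(s)$. In case (c) we have
$u_V\ge1$, so $i=0$ and $i=1$ both give nonzero factors. Hence
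$\Theta(s)>0$ exactly when $g\mid s$.

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
Take $Y=X_\Delta$.

\medskip\noindent\textbf{1. The principal packets.}
Their test modules are the trivial modules $\F_\ell$. By
\eqref{eq:trivial}, only $\ell=p$ has the least exponent, and
$\rho_{\F_p}=\langle e,m\rangle$.

If $\langle e,m\rangle=s$, put $y=m-se/N$. Then $\|m\|^2=s^2/N+\|y\|^2$.
For $\|y\|\le\eps s$, all coordinates of $m$ grow linearly with $s$, and
Proposition~\ref{prop:law} gives
\[
 \mu_1(m)=W(m)p^{-a_p\|m\|^2-\langle b,m\rangle}\bigl(1+O(e^{-\eps s})\bigr).
\]
The other values of $y$ are negligible, both in the probability and in
\eqref{eq:theta}. So for $g\mid s$,
\[
 \Prob(\rho_{\F_p}=s)
 =\Theta(s)p^{-(a_ps^2+\langle b,e\rangle s)/N}\bigl(1+O(e^{-\eps s})\bigr).
\]
In the tail, the least admissible value $s=g\lceil r/g\rceil$ dominates,
with exponentially small relative error.

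\medskip\noindent\textbf{2. The identity $\langle b,e\rangle=B$.}
Counting fixed vectors in the permutation module gives
\[
 \sum_Vf_Ve_Vu_V=\sum_{E\in U}\bigl(|\langle\gamma_E\rangle\backslash\Gamma/\Delta|-1\bigr).
\]
For $p\mid n$, we compute in two ways the dimension of the space of
invariant alternating forms on $\F_p[\Gamma/\Delta]$. The decomposition
into simple modules gives
\[
 \frac N2-\sum_{V\simeq V^\vee}f_Ve_V\bigl(\tfrac12-\lambda_V\bigr).
\]
Counting orbits on pairs of cosets gives $(N-\iota)/2$. This also holds
for $p=2$, because then $|\Gamma|$ is odd and $\iota=0$. So the sum over
self-dual $V$ equals $\iota/2$, as required. This proves the formula for
the abelianization.

\medskip\noindent\textbf{3. The nonprincipal packets.}
By Proposition~\ref{prop:rigidity}, these have larger exponent unless
$[\Gamma:\Delta]=2$ and $p\mid n$. In that case the exceptions are the
packets of characteristic $p$ in Section~\ref{subsec:dihedral}, with
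$\psi=1$. Their groups are $P=C_k$, with $k$ as in the theorem. The
principal term is then $\Prob(m_\sgn\ge r)$.

If $|U|\ge2$, then \eqref{eq:dihedral} shows that these packets are
exponentially negligible. Suppose that $|U|=1$. Then $w(C_k)=k$, and
$H^2(C_k,\Z/n)^\Gamma=0$ because inversion acts by $-1$. So $M(C_k)=1/k$.
There are $\varphi(k)/2$ faithful packets of characteristic $p$, and
$|\Aut_\Gamma C_k|=\varphi(k)$. By \eqref{eq:dihedral}, the group $C_k$
contributes $(p^2+1)/(2k)$ times the principal term, up to an
exponentially small relative error. Proposition~\ref{prop:one-packet}
completes the proof.
\end{proof}

\section{Quadratic and cyclic cubic fields}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Proposition~\ref{prop:one-packet}, it suffices to find the packets of
least exponent that contribute, and to evaluate their terms.

\medskip\noindent\textbf{(a) The ordinary rank.}
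Let $A$ be a nontrivial irreducible $P$-module of dimension $d$. Mackey's
formula gives $\kappa_A\ge\frac d2\log p$, and gives $\kappa_A\ge d\log p$
if $A$ is not $\Gamma$-stable.

The order of $P$ is odd. If $d=1$, then $A$ is not stable and $p\ge7$. If
$p=3$, then $d\ge3$, and $\frac32\log3>\log5$. So $\kappa_A\ge\log5$.
Equality forces $A=\F_{25}$ and $P=C_3$, with $\Gamma$ acting on $P$ by
inversion.

This packet has weight $M(P)/|\Aut_\Gamma P|=3^{-u}/2$. Its simple module
$V$ is the standard representation of $S_3$ over $\F_5$, with $u_V=u+1$
and $h_V=0$. Since $\rho_A=m_V+1$, the main term is
$\frac123^{-u}G_{5,u+1}(r-1)$.

\medskip\noindent\textbf{(a) The equivariant rank.}
Now $A=V$ is a simple module on which $P\ne1$ acts faithfully, and
$\kappa_V=\tau_V^2\log q_V$. The image of $P\Gamma$ is nonabelian, so
$\tau_V\ge2$. Thus $\kappa_V\le4\log5$ requires $\tau_V=2$ and
$q_V\in\{3,5\}$.

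The group $P$ has odd order and no nontrivial normal $p$-subgroup. The
orders of $\GL_2(3)$ and $\GL_2(5)$ are $48$ and $480$, so $q_V=5$ and
$P=C_3$. We get the same $V$ as before. Here $\dim Z_\Gamma(X,V)=m_V+1$,
so $\rho_V\ge r$ means $m_V\ge2r-2$. The main term is
$\frac123^{-u}G_{5,u+1}(2r-2)$.

\medskip\noindent\textbf{(b) Even $r$.}
The principal packet at $2$ has the single simple module $V=\F_4$, with
$u_V=1$ and $\lambda_V=\frac12$. Its rank is $2m_V$. By
\eqref{eq:trivial} and Proposition~\ref{prop:rigidity}, every other packet
has larger exponent. Proposition~\ref{prop:law}(b) with $k=r/2$ gives the
formula.

\medskip\noindent\textbf{(b) Odd $r$.}
The principal packet at $2$ now contributes nothing. For $p\ge5$, every
packet has exponent at least $\frac12\log5>\log2$, again by
\eqref{eq:trivial} and Proposition~\ref{prop:rigidity}.

Let $A$ be a nontrivial irreducible $\F_2[P]$-module with
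$\kappa_A\le\log2$. Write $\End A=\F_{2^f}$ and $d=\dim A=\tau f$. Since
$3\nmid|P|$, we have $d\ge3$. If $A$ is not $\Gamma$-stable, then
$\kappa_A\ge\frac d2\log2>\log2$. So $A$ is stable, and
$\kappa_A\ge\frac16\tau^2f\log2$. This forces $\tau=1$ and $f\le6$.

Thus $P$ acts by a character $\chi$, on which $\Gamma$ acts through a
nontrivial group of automorphisms of $\F_{2^f}$. So $3\mid f$, and the
order of $\chi$ divides $63$. It is prime to $3$, and hence equals $7$.
Therefore $P=C_7$ and $A=\F_8$.

There are two nontrivial actions of $\Gamma$ on $C_7$. Each has weight
$1/42$ and exactly one faithful packet $\{A,A^\vee\}$ in characteristic
$2$. We have $I_A=V^3$, where $V$ and $V^\vee$ are the two
three-dimensional simple $\F_2[C_7\rt C_3]$-modules. So $\kappa_A=\log2$,
$q_V=2$, $u_V=3$, $h_V=h_{V^\vee}=0$, and
\[
 \rho_\beta=1+\max(m_V,m_{V^\vee}).
\]
By Proposition~\ref{prop:law}(c), the event $\max(m_V,m_{V^\vee})=k$ is
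dominated by the two points $(k,k-3)$ and $(k-3,k)$. Each has mass
asymptotic to $2^{-k(k+3)}/\eta_2(\infty)$. Take $k=r-1$ and multiply by
the total weight $1/21$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews}
G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{AG}
M.~Aschbacher and R.~Guralnick, Some applications of the first cohomology
group, \emph{J. Algebra} \textbf{90} (1984), 446--460.

\bibitem{DVL}
F.~Dalla Volta and A.~Lucchini, Finite groups that need more generators
than any proper quotient, \emph{J. Austral. Math. Soc. Ser. A}
\textbf{64} (1998), 82--91.

\bibitem{Gaschutz}
W.~Gasch\"utz, Die Eulersche Funktion endlicher aufl\"osbarer Gruppen,
\emph{Illinois J. Math.} \textbf{3} (1959), 469--476.

\bibitem{GKKL}
R.~Guralnick, W.~M. Kantor, M.~Kassabov and A.~Lubotzky, Presentations of
finite simple groups: profinite and cohomological approaches,
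\emph{Groups Geom. Dyn.} \textbf{1} (2007), 469--523.

\bibitem{KLST}
W.~Kimmerle, R.~Lyons, R.~Sandling and D.~N. Teague, Composition factors
from the group ring and Artin's theorem on orders of simple groups,
\emph{Proc. London Math. Soc.} \textbf{60} (1990), 89--122.

\bibitem{LW}
Y.~Liu and M.~M. Wood, The free group on $n$ generators modulo $n+u$
random relations as $n$ goes to infinity, \emph{J. Reine Angew. Math.}
\textbf{762} (2020), 123--166.

\bibitem{LT}
A.~Lucchini and D.~Thakkar, The minimum generating set problem,
\emph{J. Algebra} \textbf{640} (2024), 117--128.

\bibitem{PS}
C.~Pagano and M.~Shusterman, High rank and multiplicity in random and
perfect profinite groups, arXiv:2609.30200.

\bibitem{Sawin}
W.~Sawin, Identifying measures on non-abelian groups and modules by their
moments via reduction to a local problem, arXiv:2006.04934.

\bibitem{SWmoment}
W.~Sawin and M.~M. Wood, The moment problem for random objects in a
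category, arXiv:2210.06279.

\bibitem{SWclass}
W.~Sawin and M.~M. Wood, Conjectures for distributions of class groups of
extensions of number fields containing roots of unity, arXiv:2301.00791.

\bibitem{SW}
W.~Sawin and M.~M. Wood, Distributions of unramified extensions of global
fields, arXiv:2602.21032.

\bibitem{SZ}
M.~Shusterman and G.~Zimmerman, Properties of the Sawin--Wood model for
unramified Galois groups of global fields, arXiv:2611.33073.

\end{thebibliography}

\end{document}
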